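# Capacity of Gaussian Parallel Relay Networks, Uniformly in the Number of Relays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the capacity of the Gaussian parallel relay network with orthogonal relay–destination links to within 0.73 bit per source antenna. This holds for any number $N$ of relays and all channel gains and link capacities. Previous gaps grew like $\log N$. The converse turns an arbitrary relay code into a code for an auxiliary Gaussian broadcast channel.

When the relays share a multiple-access channel, we prove that the worst-case gap between capacity and the cut-set bound is $\frac12\log N+O(1)$, and we determine capacity within a factor of 16. With one more hop, the cut-set bound can exceed capacity by a factor of order $\sqrt N$.

## 1. Introduction

Changiz Rezaei, Oveis Gharan and Khandani [1] showed that two half-duplex parallel relays asymptotically attain the cut-set bound at high SNR and, under a condition on the gains, at low SNR. The question behind their work goes back to Schein and Gallager [2]: what is the capacity of a parallel relay network, and does the cut-set bound describe it? We study this question for arbitrarily many relays and arbitrary gains.

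Signals are real, logarithms are natural, and $\psi(x)=\frac12\log(1+x)$. Variables named $Z$ are independent standard Gaussian noises. We write $C$ for capacity, $\overline C$ for the cut-set bound, and $T$ for block length.

### 1.1 Models

**Orthogonal model** (the primitive diamond channel, or cloud radio uplink). The source has $M$ antennas. Relay $i$ has any number of antennas and receives $Y_i=H_iX+Z_i$. It has a noiseless link of finite capacity $c_i$ to the destination. The time-averaged matrix $K=\mathbb E XX^{\mathsf T}$ must lie in a set $\mathcal K$ defined by total or per-antenna power constraints.

**Shared model** (the network of [2]). All nodes have one antenna and unit power. With $a_i,b_i>0$,
$$Y_i=\sqrt{a_i}\,X+Z_i,\qquad Y=\sum_{i=1}^N b_iX_i+Z .$$
Here $\overline C=\sup\min_{A\subseteq[N]}I(X,X_{A^c};Y,Y_A\mid X_A)$. The supremum is over all joint input laws meeting the power constraints.

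In both models the relays know the codebook and may process entire blocks arbitrarily.

### 1.2 Best previous results

For general Gaussian networks, capacity is within $O(N)$ bits of the cut-set bound [3, 4], and a linear gap can occur [5]. It is also within a factor $2d(d+1)$ of that bound, where $d$ is the maximum degree [3].

For the orthogonal model, the optimal rate is known when the relays are *oblivious* to the codebook and the input is Gaussian [6, 7]. Without these restrictions, the best general approximation I know has a gap of about $\frac12\log N$ per source antenna [8]. Converses stronger than the cut-set bound have been obtained for two relays [9, 10].

For the shared model, the best additive gap is $\log N$ per real dimension, due to Chern and Özgür [11]; see also [12]. Niesen and Diggavi [13] sought guarantees that are uniform in $N$. For *identical* relays they obtained 1.8 bits and a factor of 14. For general gains they obtained a factor $O(\log^4N)$. For two half-duplex relays with a fixed schedule, the gap is at most 0.71 bit [14].

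### 1.3 New results

Define
$$R_{\rm CF}(K)=\sup_{0\preceq\Theta_i\prec I}\ \min_{A\subseteq[N]}\Big\{\tfrac12\log\det\Big(I+K\sum_{i\in A}H_i^{\mathsf T}\Theta_iH_i\Big)+\sum_{i\notin A}\big(c_i+\tfrac12\log\det(I-\Theta_i)\big)\Big\},\tag{1}$$
and let $R_{\rm CF}=\sup_{K\in\mathcal K}R_{\rm CF}(K)$. This rate is achieved by compress-and-forward with Gaussian inputs and Gaussian quantizers [6, 7, 15].

**Theorem 1 (main theorem).** In the orthogonal model, for every $N$ and all $H_i$ and $c_i$,
$$R_{\rm CF}\le C\le R_{\rm CF}+\frac M2 .$$

The gap is $\frac12\log_2e<0.73$ bit per source antenna. So no use of the codebook at the relays can gain more than this, however many relays there are.

The constant cannot be reduced below 0.5 bit. For one scalar relay with SNR $a$ and $c=\psi(a)$, we have $C-R_{\rm CF}=\psi(a/(1+a))$. The theorem also cannot be proved from the cut-set bound, which may be exponentially larger than capacity (Section 6).

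**Theorem 2.** Let $\Gamma_N$ be the supremum of $\overline C-C$ over shared-model networks with $N$ relays. Then
$$\tfrac12\log\frac N{32}\le\Gamma_N\le\tfrac12\log(8N).$$
For half-duplex relays and even $N$, the corresponding supremum is at least $\frac12\log(N/512)$.

This halves the leading term in [11] and shows that the new leading term is optimal. In particular, the two-relay results of [1, 14] have no analogue with a gap to the cut-set bound that is uniform in $N$ and the gains.

**Theorem 3.** In every shared-model network, bursty amplify-and-forward achieves a rate of at least $\overline C/16$.

**Theorem 4.** For every $N$ there is a three-hop single-antenna Gaussian network with $2N$ relays for which $\overline C\ge\frac12\log2$ and $C\le N^{-1/2}$.

I do not obtain a constant *additive* approximation for the shared model. Theorem 2 shows that one would require a converse other than the cut-set bound.

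## 2. A lemma about one relay

The lemma bounds what a relay can tell an auxiliary receiver in terms of how much of its own noise the relay forwards. The coupling in the proof is that of Bai, Wu and Özgür [16]. We need a version with unequal noise levels, and its weighted consequence (2).

**Lemma 5.** Let $X$ be finite-valued and let $S\in\mathbb R^d$ be a function of $X$. Let $Y=S+Z$ and $U_t=S_t+\sqrt{\rho_t}\,Z'_t$, with $\rho_t>0$. Let $V$ be a possibly randomized function of $Y$ with $I(Y;V)<\infty$. Put
$$u=I(X;V\mid U),\qquad \delta=I(Y;V\mid X).$$

If $\rho_t=(1-\lambda)/(1-\theta_t)$ with $\lambda,\theta_t\in[0,1)$, then
$$\lambda u-(1-\lambda)\delta\le\tfrac12\sum_t\big[\rho_t\theta_t+(1-\lambda)\log(1-\theta_t)\big].\tag{2}$$

If all $\rho_t$ equal $\rho\le1$, then
$$(1-\rho)u\le\rho\delta,\qquad u\le\rho\, I(Y;V),\qquad u\le d\,\psi(\rho).\tag{3}$$

*Proof.* Let $\delta_t=I(Z_t;X,V,Z^{t-1})\ge0$, so that $\sum_t\delta_t=\delta$. Let $F_t$ and $f_t$ be the conditional distribution function and density of $Z_t$ given $(X,V,Z^{t-1})$. Let $\Phi$ and $\varphi$ be their standard Gaussian counterparts.

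Set $W_t=\Phi^{-1}(F_t(Z_t))$. Then $W$ is a standard Gaussian vector independent of $(X,V)$. Conditionally on $(X,V,Z^{t-1})$,
$$\mathbb E[Z_tW_t]=\int\mathbb E[W_t1_{Z_t>z}]\,dz=\int\varphi\big(\Phi^{-1}(F_t(z))\big)\,dz\ge\mathbb E\frac{\varphi(W_t)}{f_t(Z_t)}.$$
Averaging and applying Jensen's inequality gives $\mathbb E[Z_tW_t]\ge e^{-\delta_t}$.

For $\kappa_t\in[0,1)$, realize $Z'$ as $Z'_t=\kappa_tW_t+\sqrt{1-\kappa_t^2}\,W'_t$, where $W'$ is fresh standard Gaussian noise. This preserves the laws of $(X,U,V)$ and $(X,Y,V)$. Under this coupling,
$$\begin{aligned}
u&=I(Y;V)-\delta-I(U;V)\le I(Y;V\mid U)-\delta\\
&\le h(Y-U)-h(Z\mid Z',X,V)-\delta\\
&=h(Y-U)-h(Z)+I(Z;Z'\mid X,V).
\end{aligned}$$
The last term is at most $I(W;Z')=-\frac12\sum_t\log(1-\kappa_t^2)$. Bounding $h(Y-U)$ by second moments gives
$$u\le\tfrac12\sum_t\log\frac{1+\rho_t-2\sqrt{\rho_t}\,\kappa_te^{-\delta_t}}{1-\kappa_t^2}.$$

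Let $y_t\in[0,1)$ be the largest root of $(1+\rho_ty)(1-y)=e^{-2\delta_t}$, and take $\kappa_t^2=\rho_t(1-y_t)/(1+\rho_ty_t)$. The numerator above becomes $1-\rho_t+2\rho_ty_t$. The denominator is that quantity divided by $1+\rho_ty_t$.

That quantity is minus the slope of the quadratic at its largest root. It is therefore positive, except when $\rho_t=1$ and $\delta_t=0$; in that case let $\kappa_t\uparrow1$. We obtain
$$u\le\tfrac12\sum_t\log(1+\rho_ty_t),\qquad \delta=-\tfrac12\sum_t\log\big[(1+\rho_ty_t)(1-y_t)\big].\tag{4}$$

Using $\log(1+x)\le x$, we get
$$\lambda u-(1-\lambda)\delta\le\tfrac12\sum_t\big[\rho_ty_t+(1-\lambda)\log(1-y_t)\big].$$
Each summand is concave in $y_t$ and is maximized at $y_t=\theta_t$. This proves (2).

Taking $\theta_t=0$ gives the first inequality in (3). The second follows because $u+\delta\le I(X;V)+\delta=I(Y;V)$. The third follows from (4). ∎

## 3. Proof of Theorem 1

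We use two published facts.

**Marton coding** ([17]; see [18, Ch. 8] for several receivers). Consider a memoryless broadcast channel with input $X$ and outputs $U_1,\dots,U_N$. For any finite-valued $(V_1,\dots,V_N,X)$ meeting the average power constraint, the rates
$$\big[I(V_i;U_i)-I(V_i;V^{i-1})\big]^+$$
lie in the capacity region. To obtain the positive parts, omit every $V_i$ whose expression is negative; this only increases the other rates.

**Gaussian broadcast capacity and duality** [19, 20]. Suppose $(R_i)$ lies in the capacity region of the channel $U_i=G_iX+Z_i$ with total power $P$. Then there are $Q_i\succeq0$ with $\sum_i\operatorname{tr}Q_i\le P$ such that, for every $A$,
$$\sum_{i\in A}R_i\le\tfrac12\log\det\Big(I+\sum_{i\in A}G_i^{\mathsf T}Q_iG_i\Big).$$

Fix a code with time-averaged second-moment matrix $K$. Replace the input by $K^{-1/2}X$, using the pseudoinverse, and replace $H_i$ by $H_iK^{1/2}$. By Fano's inequality, it suffices to prove the following.

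**Proposition 6.** Let $X$ be a finite-valued input block with $\mathbb E\|X\|^2\le MT$. Let $V_i$ be a function of the block $Y_i$ taking at most $e^{Tc_i}$ values. Then
$$\tfrac1T I(X;V_1,\dots,V_N)\le R_{\rm CF}(I)+M/2 .$$

*Proof.* **Step 1: weights.** For each $A$, the expression in braces in (1) is concave in $\Theta=(\Theta_i)$. There are finitely many sets $A$. By the separating hyperplane theorem, there is a random set $A$ for which the expected value of that expression is at most $R_{\rm CF}(I)$ for every feasible $\Theta$.

Put $\lambda_i=\Pr(i\in A)$. Relabel so that $\lambda_1\ge\dots\ge\lambda_N$, and set $\lambda_{N+1}=0$. For arbitrary $\Theta_i\succeq0$ define
$$g_\Theta(A)=\tfrac12\log\det\Big(I+\sum_{i\in A}H_i^{\mathsf T}\Theta_iH_i\Big),\qquad f(\Theta)=\sum_j(\lambda_j-\lambda_{j+1})\,g_\Theta([j]).$$
The function $f$ is concave. The set function $g_\Theta$ is submodular, so
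$$g_\Theta(A)\ge\sum_{i\in A}\big(g_\Theta([i])-g_\Theta([i-1])\big).$$
Taking expectations gives $\mathbb E\,g_\Theta(A)\ge f(\Theta)$. Hence, whenever $0\preceq\Theta_i\prec I$,
$$f(\Theta)+\sum_i(1-\lambda_i)\big(c_i+\tfrac12\log\det(I-\Theta_i)\big)\le R_{\rm CF}(I).\tag{5}$$

Multiplying all $\lambda_i$ by $1-\varepsilon$ increases the left side by at most $\varepsilon\sum_ic_i$. Since we can let $\varepsilon\to0$ at the end, we may assume that all $\lambda_i<1$.

**Step 2: auxiliary receivers.** The left side of (5) tends to $-\infty$ as an eigenvalue of any $\Theta_i$ tends to 1. It therefore has a maximizer $\Theta^*$ with all $\Theta_i^*\prec I$. Define
$$D_i=(1-\lambda_i)(I-\Theta_i^*)^{-1}.$$

From $\Theta^*$, a small step towards any positive semidefinite tuple is feasible. First-order optimality and concavity of $f$ therefore give
$$f(\Theta)\le f(\Theta^*)+\tfrac12\sum_i\operatorname{tr}D_i(\Theta_i-\Theta_i^*)\qquad\text{for all }\Theta_i\succeq0 .\tag{6}$$
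Note that (6) does not require $\Theta_i\prec I$.

Introduce auxiliary receivers, in the spirit of [21], that observe
$$U_i=H_iX+D_i^{1/2}Z_i'$$
in each channel use. Define
$$Tr_i=I(V_i;U_i)-I(V_i;V^{i-1}),\qquad Tu_i=I(X;V_i\mid U_i),\qquad T\delta_i=I(Y_i;V_i\mid X).$$

Given $X$, all the $U_i$ and $V_i$ are independent. Hence
$$\tfrac1TI(X;V_i\mid V^{i-1})=r_i+u_i\le\tfrac1TI(X;V_i)\le c_i-\delta_i.\tag{7}$$

**Step 3: the relay code gives a broadcast code.** Apply Marton coding to the $T$-fold auxiliary channel, with the relay messages $V_i$ as auxiliary variables. It shows that $(r_i^+)$ is achievable on the Gaussian broadcast channel with matrices $G_i=D_i^{-1/2}H_i$ and total power $M$.

Take the matrices $Q_i$ supplied by duality, and put $\Theta_i=D_i^{-1/2}Q_iD_i^{-1/2}$. Then $\sum_i\operatorname{tr}D_i\Theta_i\le M$, and $\sum_{i\le j}r_i\le g_\Theta([j])$ for every $j$. Summation by parts and (6) give
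$$\sum_i\lambda_ir_i\le f(\Theta)\le f(\Theta^*)-\tfrac12\sum_i\operatorname{tr}D_i\Theta_i^*+\frac M2.\tag{8}$$

**Step 4: cancellation.** Rotate the coordinates of relay $i$ so that $\Theta_i^*$ is diagonal. Inequality (2) then gives
$$\lambda_iu_i-(1-\lambda_i)\delta_i\le\tfrac12\operatorname{tr}D_i\Theta_i^*+\tfrac{1-\lambda_i}2\log\det(I-\Theta_i^*).\tag{9}$$

By the chain rule and (7),
$$\tfrac1TI(X;V_1,\dots,V_N)\le\sum_i\lambda_i(r_i+u_i)+\sum_i(1-\lambda_i)(c_i-\delta_i).$$
Insert (8) and (9). The trace terms cancel. What remains is $M/2$ plus the left side of (5) at $\Theta^*$. This proves the proposition and Theorem 1. ∎

**Corollary 7.** In the orthogonal model:

1. For $M$ independent single-antenna users of unit power, the sum capacity is within $M/2$ of $R_{\rm CF}(I)$.
2. For half-duplex relays with a deterministic schedule, compress-and-forward is within $M/2$ of capacity. This holds for each periodic schedule, and also after optimizing the schedule.

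*Proof.* For (1), Proposition 6 applies to the vector of user inputs. The sum rate $R_{\rm CF}(I)$ is achievable by independent users [7, 15].

For (2), treat a period of $L$ slots as one use of a network with $LM$ source antennas. Delete the rows of each relay's matrix that correspond to its transmitting slots, and give its link the total capacity of those slots. The gap is $LM/2$ per $L$ slots. The bound holds for every code, so it also covers a schedule whose period is the block length. ∎

## 4. Proof of Theorem 2

In the shared model, the cut indexed by $A$ has value at most
$$\psi\Big(\sum_{i\in A}a_i\Big)+\psi\Big(\mathbb E\Big(\sum_ib_iX_i-\ell(X_A)\Big)^2\Big)\tag{10}$$
for any linear function $\ell$. This follows from $h(Y,Y_A\mid X_A)\le h(Y_A)+h(Y-\ell(X_A))$ and the Gaussian maximum-entropy bound.

### 4.1 Achievability

Order the relays so that $a_1\ge\dots\ge a_N$. Put $A_j=\sum_{i\ge j}a_i$ and $B_j=\sum_{i\le j}b_i$. Applying (10) to the sets $\{j+1,\dots,N\}$ gives
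$$\overline C\le\min_{0\le j\le N}\big[\psi(A_{j+1})+\psi(B_j^2)\big].\tag{11}$$

We use the first-hop rates of [11], and add coherent transmission on the second hop.

**First hop.** Use superposition coding in which layers $1,\dots,j$ have total power $\pi_j=j/(N+A_{j+1})$. These powers increase to $\pi_N=1$. Relays $1,\dots,j$ can all decode layer $j$ at rate
$$\psi(a_j\pi_j)-\psi(a_j\pi_{j-1})=\psi(A_j/N)-\psi(A_{j+1}/N).$$

**Second hop.** Put $w_j=B_j^2-B_{j-1}^2$. Let $\Xi_j$ be independent Gaussian codewords of power $w_j/8$, where $\Xi_j$ carries data known to relays $1,\dots,j$. Relay $i$ transmits so that
$$b_iX_i=\sum_{j\ge i}\frac{w_i}{B_j^2}\,\Xi_j .$$

We have $w_i\le2b_iB_i$ and $w_i/B_i^4\le B_i^{-2}$. For $j>i$ we have $w_j/B_j^4\le B_{j-1}^{-2}-B_j^{-2}$. Hence the power constraint holds:
$$\frac{w_i^2}8\sum_{j\ge i}\frac{w_j}{B_j^4}\le\frac{4b_i^2B_i^2}{8}\cdot\frac2{B_i^2}=b_i^2 .$$

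The destination receives $\sum_j\Xi_j+Z$. Decoding from layer $N$ downwards, it recovers layer $j$ at rate $\psi(B_j^2/8)-\psi(B_{j-1}^2/8)$.

**Routing.** Data from first-hop layer $k$ may be sent in any second-hop layer $j\le k$. By the max-flow min-cut theorem, the total rate is
$$\min_{0\le j\le N}\big[\psi(A_{j+1}/N)+\psi(B_j^2/8)\big].$$
This is within $\frac12\log(8N)$ of the right side of (11).

### 4.2 A network with a large gap

Take
$$a_j=q^j,\qquad b_j^2=q^{N+1-j},\qquad j=1,\dots,N.$$
Below, $o(1)$ refers to $q\to\infty$ with $N$ fixed, uniformly over codes and block lengths.

Use independent Gaussian inputs in the cut-set bound. If $j=\max A$, with $j=0$ for empty $A$, the cut has value at least $\frac12\log q^j+\frac12\log q^{N-j}$. Thus
$$\overline C\ge\tfrac N2\log q.\tag{12}$$

Now fix any code, allowing private randomness at the relays, and put $R=I(X;Y)/T$. We show that approaching each of $N$ cuts requires either source power or forwarded noise, and that both have a bounded total budget.

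**Step 1: the source budget.** We use the entropy power inequality as in Bergmans [22]. Let $U_s=\sqrt s\,X+Z'$. For any $J$ such that $(X,J)$ is independent of $Z'$, put
$$E_J(s)=e^{2I(X;U_s\mid J)/T}.$$
Write $E(s)$ when $J$ is constant.

For $s<s'$, we can realize $U_s$ as $\sqrt{s/s'}\,U_{s'}+\sqrt{1-s/s'}\,Z''$. The conditional entropy power inequality then shows that $(E_J(s)-1)/s$ is nonincreasing. In particular,
$$2E_J(s)-E_J(2s)\ge1,$$
and $P(s)=(E(s)-1)/s$ is nonincreasing with values in $[0,1]$.

The chain rule gives
$$E_J(s)=E(s)\exp\big(2[I(X;J\mid U_s)-I(X;J)]/T\big).$$
Writing $u=I(X;J\mid U_s)/T$, we conclude that
$$\begin{aligned}
e^{2I(X;J)/T}&\le2e^{2u}E(s)-E(2s)\\
&\le1+2s\big(P(s)-P(2s)\big)+2(1+s)(e^{2u}-1).
\end{aligned}\tag{13}$$

Put $p_j=P(2q^j)-P(4q^j)$. For $q\ge2$ we have $\sum_jp_j\le1$.

**Step 2: the noise budget.** Define
$$S_j=\sum_{i\ge j}b_iX_i,\qquad T\eta_j=h(S_j+Z\mid X)-h(Z).$$
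The relay signals are independent given $X$, so $\eta_1\ge\dots\ge\eta_{N+1}=\eta_{N+2}=0$. Also, $\mathbb E\|S_j\|^2/T\le(1+o(1))q^{N+1-j}$.

Let $V_j=b_jX_j+G_j$, where $G_j$ is fresh Gaussian noise of variance $q^{N-j}\ge1$ per coordinate. Then
$$\begin{aligned}
I(Y_j;V_j\mid X)&\le h(S_j+G_j\mid X)-h(G_j)\\
&=I(S_j-S_{j+2};S_j+G_j\mid X)+h(S_{j+2}+G_j\mid X)-h(G_j)\\
&\le T\big(\eta_j-\eta_{j+2}+o(1)\big).
\end{aligned}\tag{14}$$
For the last line, replacing $G_j$ by the weaker noise $Z$ can only increase the mutual information. The remaining entropy difference is at most $T\psi((1+o(1))/q)$.

**Step 3: information held by the first $j$ relays.** Let $J_j=(X_1,\dots,X_{j-1},V_j)$ and $s=2q^j$.

The receiver $U_s$ has twice the SNR of relay $j$. Applying (3) with $\rho=1/2$, together with (14), gives
$$I(X;V_j\mid U_s)/T\le m_j+o(1),\qquad m_j=\min\{\eta_j-\eta_{j+2},\ \psi(1/2)\}.$$

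The weaker relays contribute at most
$$I(X;Y_1,\dots,Y_{j-1}\mid U_s)/T\le\psi\Big(\sum_{i<j}a_i/s\Big)=o(1).$$
This follows by subtracting $\sqrt{a_i/s}\,U_s$ from each $Y_i$ and bounding the entropy by covariance.

By conditional independence, $I(X;J_j\mid U_s)/T\le m_j+o(1)$. Also $e^{2m_j}-1\le\frac32(1-e^{-2m_j})$. Therefore (13) gives
$$e^{2I(X;J_j)/T}\le4q^j\Big[p_j+\tfrac32\big(1-e^{-2(\eta_j-\eta_{j+2})}\big)+o(1)\Big].\tag{15}$$

**Step 4: summing over the cuts.** Subtracting a function of $J_j$ from $Y$ leaves $S_{j+1}+Z-G_j$, whose power is at most $(2+o(1))q^{N-j}$. Moreover, $h(Y\mid J_j,X)\ge h(S_{j+1}+Z\mid X)$. Hence
$$e^{2I(X;Y\mid J_j)/T}\le(2+o(1))\,q^{N-j}e^{-2\eta_{j+1}}.$$

Multiply this by (15). Since $TR\le I(X;J_j)+I(X;Y\mid J_j)$ and $\eta_{j+1}\ge\eta_{j+2}\ge0$, we obtain
$$e^{2R}q^{-N}\le8p_j+12\big(e^{-2\eta_{j+2}}-e^{-2\eta_j}\big)+o(1).$$

Sum over $j=1,\dots,N$. The differences telescope to at most 2, so $Ne^{2R}q^{-N}\le32+o(1)$. Fano's inequality and (12) now give
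$$\overline C-C\ge\tfrac12\log(N/32)-o(1).$$

### 4.3 Half-duplex relays

Take the network of Section 4.2 with $n=N/2$ relays. Replace relay $j$ by two half-duplex twins, each with parameters $a_j/2$ and $b_j/2$.

The original relay can simulate both twins, under any switching rule. Its observation is a sufficient statistic for their two observations, which it can regenerate with private randomness. It then transmits the average of their inputs. So the new capacity is at most $\frac n2\log q-\frac12\log(n/32)+o(1)$.

In the half-duplex cut-set bound, use independent Gaussian inputs and the successive schedule of [1]. All first twins listen while all second twins transmit, and the roles are exchanged for the other half of the time.

Every cut value is then the average of two cut values of the full-duplex network with parameters $(a_j/2,b_j/2)$. As in (12), each of these is at least $\frac n2\log q-\frac12\log8$. The gap is therefore at least $\frac12\log(N/512)-o(1)$. ∎

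## 5. Proof of Theorem 3

In bursty amplify-and-forward [13], all nodes are active for a fraction $\tau$ of the time, at power $1/\tau$. Relay $i$ sets $b_iX_i=x_iY_i$. The resulting rate is $\tau\psi(\gamma(\tau))$, where
$$\gamma(\tau)=\max_{0\le x_i\le b_i/\sqrt{\tau+a_i}}\ \frac{\big(\sum_ix_i\sqrt{a_i}\big)^2}{\tau\big(1+\sum_ix_i^2\big)}.$$

The function $\gamma$ is continuous and tends to infinity as $\tau\to0$. If $\gamma(1)\ge1$, take $\tau=1$. Otherwise choose $\tau$ with $\gamma(\tau)=1$. Put $s=\tau\gamma(\tau)\ge\tau$. Every feasible $x$ satisfies
$$\Big(\sum_ix_i\sqrt{a_i}\Big)^2\le s\Big(1+\sum_ix_i^2\Big).\tag{16}$$

Call relay $i$ *strong* if $a_i>2s$, and *weak* otherwise.

**Strong relays.** Let $B$ be the sum of their $b_i$. Take $x_i=b_i/\sqrt{2a_i}$ on strong relays and zero elsewhere. This choice is feasible, and (16) gives $B^2/2\le s+B^2/4$. Thus $B^2\le4s$.

**Weak relays.** Now take $x_i=\min\{b_i/\sqrt{3s},\sqrt{a_i/s}\}$ on weak relays and zero elsewhere. This is also feasible. Put $\sigma=\sum_ix_i\sqrt{a_i/s}$. Since $\sum_ix_i^2\le\sigma$, (16) gives $\sigma^2\le1+\sigma$, so $\sigma<5/3$.

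For weak $i$, let $p_i=x_i\sqrt{s/a_i}\in(0,1]$. When $p_i<1$ we have $b_i^2=3sx_i^2$. Therefore
$$\sum_{\rm weak}p_ia_i=s\sigma\le2s,\qquad\sum_{\rm weak}b_i^2\,\frac{1-p_i}{p_i}\le3s\sigma\le5s .$$

**A random cut.** Fix any joint input law. Put each weak relay in $A$ independently with probability $p_i$. In (10), use $\ell(X_A)=\sum_{i\in A}b_iX_i/p_i$.

This estimate is unbiased for the sum over weak relays. Hence the squared error in (10), averaged over $A$, is at most $B^2+5s\le9s$. Jensen's inequality gives
$$\overline C\le\psi(2s)+\psi(9s).$$

If $\tau=1$, the achieved rate is $\psi(s)$, and $\overline C\le11\psi(s)$. Otherwise $s=\tau$, the achieved rate is $\frac s2\log2$, and $\overline C\le11s/2$. Since $11/\log2<16$, the theorem follows. ∎

## 6. Proof of Theorem 4

Suppose $N$ relays observe a unit-power scalar source at SNR $a$. Suppose relay $i$ produces $V_i$ with $I(Y_i;V_i)\le Tc$, independently of the other relays given $X$.

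For $s\ge a$, introduce the single auxiliary receiver $U_s=\sqrt s\,X+Z'$. Conditional independence and (3), with $\rho=a/s$, give
$$I(X;V_1,\dots,V_N)\le I(X;U_s)+\sum_iI(X;V_i\mid U_s)\le T\Big[\psi(s)+\frac{aNc}s\Big].\tag{17}$$

Build the network as follows.

- The source reaches $N$ first-layer relays, each at SNR $1/N$.
- Each first-layer relay reaches only its own second-layer relay, at SNR $1/N$.
- The second-layer relays share a multiple-access channel to the destination, each at SNR 1.

Let $V_i$ be the block received by the $i$th second-layer relay. Then (17) applies with $a=1/N$ and $c=\psi(1/N)\le1/(2N)$. Taking $s=N^{-1/2}$ gives $C\le N^{-1/2}$.

For the cut-set bound, use independent Gaussian inputs. A cut with a second-layer relay on the source side has value at least $\psi(1)$. Any other cut has some number $k$ of first-layer relays on the destination side. By subadditivity of $\psi$, its value satisfies
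$$\psi(k/N)+(N-k)\psi(1/N)\ge\psi(1).$$
Hence $\overline C\ge\frac12\log2$. ∎

**Remark.** In the orthogonal model, take $a=1$ and $c=\psi(N)/N$. Concavity of $\psi$ gives $\overline C=\psi(N)$. For large $N$, (17) with $s=\psi(N)$ gives $C\le\frac12\log\log N+O(1)$. Thus, already with identical relays at 0 dB, the cut-set bound is exponentially larger than capacity. Theorem 1 still determines that capacity to within 0.73 bit.
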